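\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Stabd}{\Stab^{\dagger}}
\newcommand{\GL}{\widetilde{GL}{}^{+}(2,\mathbb R)}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\la}{\langle}
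\newcommand{\ra}{\rangle}

\title{Classification of locally finite stability conditions\\ on K3 surfaces with Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the locally finite numerical stability conditions on a complex projective K3 surface with Picard number $1$, without assuming the support property. For each of them, the skyscraper sheaves of some twisted Fourier--Mukai partner are stable. From this we determine all connected components of the space of stability conditions. Up to autoequivalences, the components other than Bridgeland's correspond to the oriented closed geodesics of a modular curve which avoid the $(-2)$-points.
\end{abstract}

\section{Introduction and statement of results}

Let $X$ be a complex projective K3 surface, $D(X)$ its bounded derived category and $\N(X)$ its numerical Grothendieck group with the Mukai pairing. Bridgeland \cite{Bri,Bri2} showed that the locally finite numerical stability conditions on $D(X)$ form a complex manifold $\Stab(X)$. Each connected component is locally isomorphic to a linear subspace of $\N(X)\otimes\bC$, which may depend on the component. The subspace is the whole of $\N(X)\otimes\bC$ exactly when the members of the component have the support property \cite[Appendix B]{BM0}. Bridgeland described one such component, denoted by $\Stabd(X)$.

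Suppose that $X$ has Picard number $1$. Bayer and Bridgeland \cite{BB} proved that $\Stabd(X)$ is contractible and is preserved by all autoequivalences. Recently Ouchi \cite{Ouc} proved, in every Picard number, that autoequivalences permute the components with the support property transitively. So in Picard number $1$ there is only one such component. For related results on other K3 categories see \cite{HMS,FLL}, and for threefolds with disconnected spaces of stability conditions see \cite{Nor}.

These theorems on K3 surfaces concern components of maximal dimension, and their proofs begin by deforming the central charge. For an arbitrary point of $\Stab(X)$ this cannot be done. Thus the following problem remains.

\begin{center}
\textit{Problem.} Determine all the connected components of $\Stab(X)$.
\end{center}

We solve it in Picard number $1$. Then $\N(X)$ has signature $(2,1)$. A \textit{root} is a vector of $\N(X)$ with square $-2$. We call a line $\ell\subset\N(X)\otimes\bR$ \textit{admissible} if
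\begin{itemize}
\item $\ell$ is isotropic and is not defined over $\bQ$, and
\item $\ell$ is orthogonal to a non-zero vector $w\in\N(X)$ which is orthogonal to no root.
\end{itemize}
We write $\Ker Z$ for the kernel of a central charge $Z$ on $\N(X)\otimes\bR$, and $\Aut^0(D(X))$ for the group of autoequivalences acting trivially on $H^*(X,\bZ)$.

\begin{thm}[Theorems \ref{necessary} and \ref{components}]\label{thm1}
Let $X$ be a projective K3 surface with Picard number $1$.

$(1)$ If $\sigma=(Z,\PP)\in\Stab(X)$ is not in $\Stabd(X)$, then $\Ker Z$ is an admissible line.

$(2)$ Every connected component other than $\Stabd(X)$ is a single free orbit of $\GL$.

$(3)$ For each admissible line $\ell$, the set of components with $\Ker Z=\ell$ is non-empty, and $\Aut^0(D(X))/\bZ[2]$ acts on it simply transitively.
\end{thm}

In particular every component of $\Stab(X)$ is contractible. In Corollary \ref{geodesic} we restate the classification in terms of closed geodesics. The answer depends on arithmetic. For example, let the ample generator $H$ have degree $2$. Then the line spanned by $\exp(\beta H)$ is the kernel of the central charge of a point of $\Stab(X)$ for $\beta=\sqrt3$. It is not for $\beta=\sqrt2$, nor for any cubic or transcendental $\beta$.

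The non-emptiness in (3) is the easier part of the theorem. Most of the paper is devoted to showing that there are no other stability conditions. The first step is our second main theorem.

\begin{thm}[Theorem \ref{geometric}]\label{thm2}
Let $X$ be a projective K3 surface with Picard number $1$ and let $\sigma\in\Stab(X)$. There are a twisted K3 surface $(Y,\alpha)$ and an equivalence $\Psi:D(Y,\alpha)\to D(X)$ such that the objects $\Psi(\OO_y)$, $y\in Y$, are $\sigma$-stable of the same phase.
\end{thm}

For generic $\sigma$ with the support property, Ouchi \cite{Ouc} obtains $Y$ as a moduli space of $\sigma$-stable objects. His construction needs the support property. We instead take a single $\sigma$-stable semi-rigid object and show that it is also stable at some point of $\Stabd(X)$. For this we adapt the idea of \cite{BB} of decreasing the width of an object.

The paper is organized as follows. Section 2 contains two lemmas on local finiteness. In Section 3 we collect what we need about K3 surfaces. In Section 4 we prove Theorem \ref{thm2}. It reduces the problem to central charges of the form
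\[
Z=-R+ar+iJ,\qquad\text{where } v^2=J(v)^2-2r(v)R(v),
\]
on a tilt of the category of twisted sheaves. In Section 5 we compare such a $\sigma$ with the members of $\Stabd$ having the same heart, and prove Theorem \ref{thm1} (1). In Section 6 we prove the remaining assertions.

\section{Locally finite stability conditions}

We use the definitions and the topology of \cite{Bri}. A stability condition is written as $\sigma=(Z,\PP)$, or as $(\A,Z)$ where $\A=\PP((0,1])$ is its heart. The largest and the smallest phase in the Harder--Narasimhan (HN) filtration of $E$ are denoted by $\phi^{\pm}(E)$.

Let $I$ be an interval of length less than $1$. A strict exact sequence in $\PP(I)$ is a distinguished triangle with all three terms in $\PP(I)$. The category $\PP(I)$ has \textit{finite length} if all ascending and descending chains of strict subobjects terminate. We call $\sigma$ \textit{locally finite} if every real number lies in an open interval $I$ with $\PP(I)$ of finite length. Then each HN factor has a Jordan--H\"older filtration, so each object has finitely many \textit{stable factors}. A non-zero object of $\PP(I)$ is \textit{simple} if its only strict subobjects are $0$ and itself.

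\begin{rmk}\label{length}
(1) If $\PP(I)$ has finite length, so does $\PP(I')$ for $I'\subset I$, and every object of $\PP(I)$ is an iterated extension of simple objects.

(2) If an integer-valued additive function is positive on all non-zero objects of $\PP(I)$, then $\PP(I)$ has finite length. In particular, $\sigma$ is locally finite if $Z$ takes values in $\bZ[i]$.
\end{rmk}

The next lemma is the way in which local finiteness will restrict the central charge.

\begin{lem}\label{small}
Let $I=(a,b)$ with $b-a<1$, and let $E$ be simple in $\PP(I)$. There is an $\eta>0$ such that
\[
\Hom(F,E)=\Hom(E,F)=0
\]
for all $F\in\PP(I)$ with $|Z(F)|<\eta$.
\end{lem}

\begin{proof}
Let $f:F\to E$ be non-zero, with cone $Q\in\PP((a,b+1))$. Take the triangle $Q''\to Q\to Q'$ with $Q''\in\PP([b,b+1))$ and $Q'\in\PP(I)$, and let $K$ be the fibre of $E\to Q'$. The triangles
\[
F\to K\to Q'',\qquad Q'[-1]\to K\to E
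\]
show that $K\in\PP(I)$. So $K$ is a strict subobject of $E$. It is non-zero since $f$ factors through it. Hence $Q'=0$ and $\im(e^{-i\pi b}Z(Q))\ge0$. As $Z(Q)=Z(E)-Z(F)$, we get
\[
|Z(F)|\ge-\im(e^{-i\pi b}Z(E))>0 .
\]
Dually, the fibre of a non-zero morphism $E\to F$ lies in $\PP((a-1,a])$, which gives $|Z(F)|\ge\im(e^{-i\pi a}Z(E))>0$.
\end{proof}

The following is a form of a standard criterion; compare \cite[Appendix B]{BM0}.

\begin{lem}\label{change}
Let $\sigma=(\A,Z)$ be locally finite with $\im Z$ integer-valued. Let $Z'$ be a homomorphism such that $\im Z'=\im Z$ and $Z'(G)<0$ for all $\sigma$-stable $G$ of phase $1$. Then $(\A,Z')$ is a stability condition, and all its semistable objects have Jordan--H\"older filtrations.
\end{lem}

\begin{proof}
The objects of $\A$ with $\im Z=0$ form $\PP(1)$, which has finite length. So $Z'$ is a stability function on $\A$.

Along a monotone chain of subobjects $E_j$ of $E\in\A$, the integer $\im Z(E_j)$ is eventually constant. If the chain ascends, then after dividing by one of its terms it lies in the largest subobject of $E$ belonging to $\PP(1)$. Hence it terminates, and $\A$ is noetherian. If the chain descends, then eventually $E_j/E_{j+1}\in\PP(1)$, so the $Z'$-phase of $E_{j+1}$ is at most that of $E_j$. By \cite[Proposition 2.4]{Bri}, $Z'$ has the HN property. The last assertion follows from Remark \ref{length} (2) for phases in $(0,1)$, and the semistable objects of phase $1$ are unchanged.
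\end{proof}

\section{K3 surfaces with Picard number one}

From now on $X$ is a projective K3 surface over $\bC$ with Picard number $1$. We put $\N=\N(X)$ and $\N_\bR=\N\otimes\bR$, write $v(E)$ for the Mukai vector, and put $\hom^i(E,F)=\dim\Hom(E,F[i])$. We have $\hom^i(E,F)=\hom^{2-i}(F,E)$. Therefore, if $E$ and $F$ lie in a common heart,
\begin{equation}\label{euler}
-\la v(E),v(F)\ra=\chi(E,F)=\hom^0(E,F)-\hom^1(E,F)+\hom^0(F,E).
\end{equation}
In particular a stable object $E$ satisfies $v(E)^2=\hom^1(E,E)-2\ge-2$.

\subsection{The component $\Stabd(X)$}

For $\sigma=(Z,\PP)\in\Stab(X)$ define $\pi(\sigma)\in\N\otimes\bC$ by $Z=\la\pi(\sigma),-\ra$. Let $P_0$ be the set of vectors which are orthogonal to no root and whose real and imaginary parts span a positive definite plane. We call $\sigma$ \textit{good} if $\pi(\sigma)\in P_0$. The set $P_0$ has two components, exchanged by complex conjugation. Let $P_0^+$ be the one containing $\exp(i\omega)$ for sufficiently ample $\omega$. We call $\sigma$ \textit{generic} if $Z(v)$ and $Z(v')$ are linearly independent over $\bR$ whenever $v,v'\in\N$ are.

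\begin{thm}\label{known}
$(1)$ {\rm(\cite[Theorem 1.1]{Bri2})} The map $\pi:\Stabd(X)\to P_0^+$ is a covering. The subgroup of $\Aut^0(D(X))$ preserving $\Stabd(X)$ acts simply transitively on each fibre.

$(2)$ {\rm(\cite[Section 9]{Bri2})} Fix an object $E$ and a compact subset of $\Stabd(X)$. There is a finite subset of $\N$ such that, along any path in the compact set, the HN filtration and the stable factors of $E$ change only where two non-proportional members of this subset have central charges on one real line. If $E\in\PP_\tau(\phi)$ with $\tau\in\Stabd(X)$ and $\tau'$ is close enough to $\tau$, then $\tau'$-stability of $E$ can be tested on its subobjects in $\PP_\tau(\phi)$.

$(3)$ {\rm(\cite[Theorem 6.8]{BM})} For $\tau\in\Stabd(X)$ and $0\ne v\in\N$ with $v^2\ge-2$, there is a $\tau$-semistable object with Mukai vector $v$.

$(4)$ {\rm(\cite[Lemma 7.2]{BM})} Let $\tau\in\Stabd(X)$ be generic and let $v$ be primitive with $v^2=0$. There are a twisted K3 surface $(Y,\alpha)$ and an equivalence $\Psi:D(Y,\alpha)\to D(X)$ such that the $\Psi(\OO_y)$ are the $\tau$-stable objects with Mukai vector $v$ and a fixed phase.
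\end{thm}

In (4) the lattice $\N(Y,\alpha)$ is isometric to $\N$, so $Y$ has Picard number $1$.

\subsection{Rigid and semi-rigid objects}

An object $E$ is \textit{rigid} if $\hom^1(E,E)=0$. Suppose that $\hom^0(E,E)=1$ and $\hom^i(E,E)=0$ for $i<0$. Then we call $E$ \textit{spherical} if it is rigid, and \textit{semi-rigid} if $\hom^1(E,E)=2$. In these two cases $v(E)^2$ is $-2$ and $0$ respectively. The next lemma is due to Mukai \cite{Muk} and Huybrechts--Macr\`i--Stellari \cite[Section 2]{HMS}. We recall the proof, since it matters that the support property is not used.

\begin{lem}\label{mukai}
$(1)$ If $A\to E\to B$ is a distinguished triangle with $\Hom(A,B)=0$, then $\hom^1(A,A)+\hom^1(B,B)\le\hom^1(E,E)$.

$(2)$ Let $E$ be semi-rigid and $\sigma\in\Stab(X)$. Every stable factor of $E$ is spherical or semi-rigid. Counted with multiplicity, at most one is semi-rigid.
\end{lem}

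\begin{proof}
(1) Consider the vector space of morphisms $(f,h,g)$ from the triangle to its shift. Every pair $(f,g)$ occurs, because $\Hom(B,A[2])=0$. If $h=0$, then $f$ and $g$ factor through morphisms $A\to B$ and $A[1]\to B[1]$, so they vanish.

(2) Apply (1) to the HN filtration. In each HN factor choose a stable subobject $S$, apply (1) to the largest subobject all of whose stable factors are $S$, and repeat with the quotient. This cuts $E$ into semistable objects $M$, each having a single stable factor $S$ with some multiplicity $m$, such that $\sum\hom^1(M,M)\le2$. If $S$ is not spherical then $v(S)^2\ge0$, and
\[
\hom^1(M,M)=2\hom^0(M,M)+m^2v(S)^2\ge2 .
\]
Equality forces $v(S)^2=0$ and $\hom^0(M,M)=1$. The endomorphism $M\twoheadrightarrow S\hookrightarrow M$ then shows that $m=1$.
\end{proof}

The Picard number enters through the next two lemmas. Versions of both for sheaves are in Kawatani \cite[Section 5]{Kaw}. The cone
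\[
C=\{v\in\N_\bR\setminus\{0\}\mid v^2\le0\}
\]
has two connected components, which we call its \textit{sheets}. Each is convex.

\begin{lem}\label{sheet}
If $v(E)$ and $v(F)$ lie on the same sheet, then $\chi(E,F)>0$ unless they are isotropic and proportional.
\end{lem}

\begin{proof}
This is the reversed Cauchy--Schwarz inequality in signature $(2,1)$.
\end{proof}

\begin{lem}\label{rigid}
Let $(Y,\alpha)$ be a twisted K3 surface with Picard number $1$, and let $A\in D(Y,\alpha)$ be rigid. Then $\hom^i(A,\OO_y)$ and $\hom^i(\OO_y,A)$ do not depend on $y\in Y$.
\end{lem}

\begin{proof}
By Lemma \ref{mukai} (1), each cohomology sheaf $F$ of $A$ is rigid, and so is its torsion subsheaf. A non-zero torsion sheaf has $v^2\ge0$, so it is not rigid by (\ref{euler}). Thus $F$ is torsion free. Put $Q=F^{\vee\vee}/F$. Since $\Ext^1(Q,F^{\vee\vee})=0$, the triangle $Q[-1]\to F\to F^{\vee\vee}$ shows that $Q$ is rigid, hence zero. So all cohomology sheaves of $A$ are locally free, and the claim follows.
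\end{proof}

\subsection{Geometric stability conditions}

Let $(Y,\alpha)$ be a twisted K3 surface with $\mathrm{NS}(Y)=\bZ H$ and $H$ ample. A stability condition is \textit{geometric} if all $\OO_y$ are stable of the same phase. Multiplying by $\exp(-B)$ for a rational B-field $B$, we write Mukai vectors as $v=(r,nH,s)$ with $r,n,s\in\bQ$. For $\beta\in\bR$ we put
\[
J=\sqrt{H^2}\,(n-\beta r),\qquad R=s-\beta nH^2+\tfrac12\beta^2rH^2 .
\]
These linear forms satisfy
\begin{equation}\label{form}
v^2=J^2-2rR,\qquad \chi(E,F)=r(E)R(F)+r(F)R(E)-J(E)J(F).
\end{equation}
Let $\A_\beta$ be the tilt of the category of twisted sheaves which is generated by torsion sheaves, by $\mu$-stable sheaves with $n/r>\beta$, and by $F[1]$ for $\mu$-stable $F$ with $n/r\le\beta$. For $a\in\bR$ we put
\[
Z_{\beta,a}=-R+ar+iJ .
\]
For $a=t^2H^2/2$ with $t>0$, this is $\la\exp((\beta+it)H),-\ra$ with rescaled imaginary part. The central charges with $a=0$ have been studied, as weak stability conditions, by Lahoz and Rojas \cite{LR}.

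\begin{thm}[{\cite[Sections 6, 10, 11]{Bri2}; for the twisted case \cite[Section 3.1]{HMS}}]\label{tilt}\

$(1)$ The pair $(\A_\beta,Z_{\beta,a})$ is in $\Stabd(Y,\alpha)$ for $a\gg0$. If $\beta\notin\bQ$, this holds for all $a>0$.

$(2)$ Every good geometric stability condition is in $\Stabd(Y,\alpha)$.

$(3)$ Let $(Z,\PP)\in\Stab(Y,\alpha)$, good or not, and let all $\OO_y$ be stable of phase $1$. Then $\PP((0,1])$ is the tilt at a torsion pair $(\mathcal T,\mathcal F)$ such that $\mathcal T$ contains all torsion sheaves. A stable object of phase $1$ is either some $\OO_y$, or $F[1]$ with $F$ locally free.
\end{thm}

Part (3) is \cite[Lemma 10.1]{Bri2}. In Picard number $1$ it gives a normal form without the assumption of goodness.

\begin{cor}\label{normal}
Up to the action of $\GL$, every geometric $\sigma\in\Stab(Y,\alpha)$ is $(\A_\beta,Z_{\beta,a})$ for some $\beta,a\in\bR$.
\end{cor}

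\begin{proof}
We follow the proof of \cite[Proposition 10.3]{Bri2}. We may assume that $\OO_y$ has phase $1$ and $Z(\OO_y)=-1$. A sheaf with one-dimensional support lies in $\PP((0,1])$ but not in $\PP(1)$. Hence $\im Z$ is a positive multiple of $n-\beta r$ for some $\beta$.

Let $F$ be $\mu$-stable, and take $0\to T\to F\to F'\to0$ with $T\in\mathcal T$ and $F'\in\mathcal F$. The sheaf $F'$ is torsion free and $\im Z(T)\ge0\ge\im Z(F')$. So $T=0$ or $F'=0$. Since $\PP(1)$ contains no object of positive rank, $F\in\mathcal T$ exactly when $\im Z(F)>0$. Thus the heart is $\A_\beta$. Rescaling $\im Z$ and adding a multiple of it to $\re Z$ does not change the heart, and brings $Z$ into the required form.
\end{proof}

\section{Stability of semi-rigid objects}

In this section we prove Theorem \ref{thm2}. We first show that every semi-rigid object is stable somewhere in $\Stabd(X)$. As in the treatment of skyscraper sheaves in \cite{BB}, we move the stability condition so that the extreme phases approach each other. We do so along lines on which the heart is constant.

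\begin{prop}\label{semirigid}
Every semi-rigid object $E\in D(X)$ is $\tau$-stable for some generic $\tau\in\Stabd(X)$.
\end{prop}

\begin{proof}
\textit{Step 1. A line of stability conditions.}
For $\tau\in\Stabd(X)$ consider the cohomology objects of $E$ with respect to the heart of $\tau$. Let $n$ be the difference between the largest and the smallest degree in which they are non-zero, and choose $\tau$ with $n$ minimal. After a small rotation, $\phi^\pm(E)$ are not integers. After a further small deformation, $w=\im\pi(\tau)$ is orthogonal to no non-zero element of $\N$. Keeping the heart $\A$, we may also assume that $u=\re\pi(\tau)$ and $w$ are orthonormal. Choose $u'$ orthogonal to both with $u'^2=-1$, and put
\[
u_t=\cosh(t)\,u+\sinh(t)\,u',\qquad u'_t=\sinh(t)\,u+\cosh(t)\,u'\qquad(t\in\bR).
\]
The path $u_t+iw$ lies in $P_0^+$, so it lifts to a path $\tau_t$ with $\tau_0=\tau$. No $\tau_t$-semistable object has integral phase. By continuity of $\phi^\pm$, every $\tau_t$ has heart $\A$.

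The $\tau_t$-phase of $0\ne G\in\A$ is an increasing function of the slope
\[
\nu_t(G)=-\la u_t,v(G)\ra/\la w,v(G)\ra .
\]
Objects with non-proportional Mukai vectors have equal slopes for at most one $t$. In particular $\tau_t$ is generic for all but countably many $t$. Since
\[
v^2=\la u_t,v\ra^2+\la w,v\ra^2-\la u'_t,v\ra^2,
\]
we have $\frac{d}{dt}\nu_t\ge1$ on one sheet of $C$ and $\frac{d}{dt}\nu_t\le-1$ on the other. Accordingly we call $G\in\A$ with $v(G)\in C$ \textit{rising} or \textit{falling}.

\smallskip
\textit{Step 2. The extreme factors.}
We shift $E$ so that $A=H^0_\A(E)$ and $B=H^n_\A(E)$ are its extreme cohomology objects. If $n\ge1$ then $\Hom(B,A)=\Hom(E,E[-n])=0$. If $n=0$ then $A=B=E$ has only scalar endomorphisms. Hence, for a subobject $A'$ of $A$ and a quotient $B'$ of $B$,
\begin{equation}\label{vanish}
\Hom(B',A')=0\qquad\text{unless $n=0$ and $A'=B'=E$.}
\end{equation}
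Together with (\ref{euler}) and Lemma \ref{sheet} this gives the following.

\begin{quote}
$(*)$ If $A'$ and $B'$ are $\tau_t$-semistable with Mukai vectors in $C$ and $\nu_t(A')>\nu_t(B')$, then one is rising and the other is falling.
\end{quote}

Let $f(t)$ be the largest HN slope of $A$ minus the smallest HN slope of $B$. This is a continuous function. It is non-negative: otherwise $n\ge1$, the phases of $E$ lie in an interval of length less than $n$, and a rotation of $\tau_t$ contradicts the minimality of $n$.

By Theorem \ref{known} (2), a locally finite set of points divides $\bR$ into open intervals on each of which
\[
f(t)=\nu_t(A')-\nu_t(B')
\]
for a fixed stable subobject $A'$ of $A$ and a fixed stable quotient $B'$ of $B$. Up to shift these are stable factors of $E$. So their Mukai vectors lie in $C$ by Lemma \ref{mukai} (2).

Suppose that $f$ vanishes on one of the intervals. Then $v(A')$ and $v(B')$ are proportional. If $n\ge1$, Lemma \ref{mukai} (2) shows that both objects are spherical. Then $\chi(B',A')=2$ and $A'\simeq B'$, contrary to (\ref{vanish}). So $n=0$, and $E$ is semistable on the interval. For generic $\tau_t$ all its stable factors have Mukai vectors proportional to $v(E)$, hence are semi-rigid. There is only one such factor, so $E$ is stable and we are done.

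It remains to exclude the case where $f$ vanishes on no interval. After subdividing, $f$ is then positive on each interval, and $|f'|\ge2$ there by $(*)$. As $f\ge0$ on $\bR$, there is a point $t_0$ such that $f$ decreases just to the left of $t_0$ and increases just to the right. Let $A_-,B_-$ and $A_+,B_+$ be the objects $A',B'$ on the left and on the right of $t_0$. Then
\[
A_+\text{ and }B_-\text{ are rising},\qquad A_-\text{ and }B_+\text{ are falling}.
\]
All four are $\tau_{t_0}$-semistable. Applying $(*)$ to $A_+$ and $B_-$, we find $f(t_0)=0$. So the four objects lie in one category $\PP_{t_0}(\phi)$.

\smallskip
\textit{Step 3. The stable factors at $t_0$.}
Up to shift, the $\tau_{t_0}$-stable factors of $A_\pm$ and $B_\pm$ are stable factors of $E$. By Lemmas \ref{mukai} (2) and \ref{sheet} and by (\ref{euler}), two of them on the same sheet are isomorphic. Both sheets occur. So there are exactly two factors, a falling one $F$ and a rising one $F'$.

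By (\ref{vanish}), neither of them is both a subobject of one of $A_\pm$ and a quotient of one of $B_\pm$. Reversing the parameter $t$ if necessary, we may therefore assume that $F$ is a subobject of $A_+$ and $F'$ is a quotient of $B_+$. Since $A_+$ is rising and $B_+$ is falling, each of them has both $F$ and $F'$ as factors. Moreover $A_+$ and $B_+$ account for disjoint sets of stable factors of $E$. This is clear for $n\ge1$, and for $n=0$ it follows from $\Hom(A_+,B_+)=0$. Thus $F$ and $F'$ both occur at least twice, so they are spherical.

\smallskip
\textit{Step 4. The contradiction.}
Put $m=\hom^1(F',F)=\la v(F),v(F')\ra$. By the signature of $\N$ we have $m\ge3$. Write
\[
v(A_+)=x\,v(F)+y\,v(F'),\qquad v(B_+)=x'v(F)+y'v(F')
\]
with positive integers $x,y,x',y'$. The form $x^2+y^2-mxy$ does not represent zero. Hence $A_+$ and $B_+$ are spherical, and $(x,y)$ and $(x',y')$ are real roots of the Kronecker quiver with $m$ arrows.

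The extensions $0\to F^{\oplus x}\to M\to F'^{\oplus y}\to0$, for varying $x$ and $y$, form a full subcategory of $\PP_{t_0}(\phi)$ which is closed under subobjects. It is equivalent to the category of representations of this quiver, with $F$ at the sink. Each positive real root of the Kronecker quiver is a Schur root, so it is the dimension vector of a stable representation (see \cite{King}). For $t>t_0$ we have $\nu_t(F)<\nu_t(F')$. By Theorem \ref{known} (2), the stable representation with class $v(A_+)$ is therefore $\tau_t$-stable for $t$ slightly larger than $t_0$. By (\ref{euler}) it is isomorphic to $A_+$. The same holds for $B_+$. The Euler form of the quiver now gives
\[
\hom^0(B_+,A_+)\ge xx'+yy'-mxy' .
\]
Since $A_+$ is on the sheet of $F'$, Lemma \ref{sheet} gives $2y>mx$. Since $B_+$ is on the sheet of $F$, it gives $2x'>my'$. Hence $\Hom(B_+,A_+)\ne0$, which contradicts (\ref{vanish}).
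\end{proof}

Next we pass from one skyscraper sheaf to all of them.

\begin{lem}\label{allpoints}
Let $(Y,\alpha)$ be a twisted K3 surface with $D(Y,\alpha)\simeq D(X)$, and let $\sigma\in\Stab(Y,\alpha)$. If $\OO_z$ is $\sigma$-stable for one point $z$, then $\sigma$ is geometric.
\end{lem}

\begin{proof}
We may assume that $\OO_z$ has phase $1$. Suppose that $\OO_y$ is not stable. Let $G_1,\dots,G_l$ $(l\ge2)$ be its stable factors, in the order of a filtration refining the HN filtration, and let $\phi_1\ge\dots\ge\phi_l$ be their phases. There are non-zero morphisms $G_1\to\OO_y$ and $\OO_y\to G_l$.

If $G_1$ is spherical, then $\Hom(G_1,\OO_z)\ne0$ by Lemma \ref{rigid}, so $\phi_1<1$. In the same way $\phi_l>1$ if $G_l$ is spherical. Hence exactly one of $G_1$ and $G_l$ is semi-rigid.

Suppose that it is $G_l$, and take the triangle $A\to\OO_y\to G_l$. The stable factors of $A$ are spherical of phase at least $\phi_l$, so $\Hom(A,G_l)=0$. By Lemma \ref{mukai} (1), $A$ is rigid. The morphism $A\to\OO_y$ is non-zero because $G_l$ is indecomposable. Thus $\Hom(A,\OO_z)\ne0$. As $\OO_y$ and $\OO_z$ are orthogonal,
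\[
\hom^1(\OO_z,G_l)=\hom^1(G_l,\OO_z)=\hom^0(A,\OO_z)\ne0 .
\]
Hence $\phi_l\ge0$, and all the $\phi_j$ lie in $[0,1)$. This is impossible, since $Z(\OO_y)=Z(\OO_z)$ is a negative real number. If $G_1$ is semi-rigid, the dual argument puts all the $\phi_j$ in $(1,2]$, which is impossible for the same reason.

So every $\OO_y$ is stable, and its phase is an odd integer. Take a stable object $G$ of non-zero rank, shifted so that $H^0(G)$ has positive rank. By semicontinuity $\Hom(G,\OO_y)\ne0$ for all $y$, and then $\Hom(\OO_y,G[2])\ne0$ as well. So the phases of all $\OO_y$ lie in one open interval of length $2$, and they are equal.
\end{proof}

We can now prove the main result of this section.

\begin{thm}\label{geometric}
For every $\sigma\in\Stab(X)$ there is an equivalence $\Psi:D(Y,\alpha)\to D(X)$ such that $\Psi_*^{-1}\sigma$ is geometric and $\Psi_*\Stabd(Y,\alpha)=\Stabd(X)$.
\end{thm}

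\begin{proof}
We first find a $\sigma$-stable semi-rigid object $E$ by the argument of \cite[Proposition 4.2]{Ouc}. By (\ref{euler}), a stable spherical object is determined by its Mukai vector and its phase, so there are countably many. If all stable factors of all $\OO_x$ were spherical, the classes $[\OO_x]$ would lie in a countable subgroup of $K(X)$. Then $\mathrm{CH}_0(X)\otimes\bQ$ would be countable, contrary to Mumford's theorem \cite{Mum}. So $E$ exists by Lemma \ref{mukai} (2).

By Proposition \ref{semirigid}, $E$ is stable for a generic $\tau\in\Stabd(X)$. Apply Theorem \ref{known} (4) to the primitive vector on the ray of $v(E)$ and to the $\tau$-phase of $E$. If $E$ were none of the $\Psi(\OO_y)$, then by (\ref{euler}) it would be orthogonal to all of them, and hence zero. So $E\simeq\Psi(\OO_z)$ for some $z$, and $\Psi_*^{-1}\sigma$ is geometric by Lemma \ref{allpoints}. Finally $\Psi_*^{-1}\tau$ is good and geometric, so it lies in $\Stabd(Y,\alpha)$ by Theorem \ref{tilt} (2).
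\end{proof}

\section{Stability conditions which are not good}

In this section we prove Theorem \ref{thm1} (1). We use the equivalence of Theorem \ref{geometric} to identify $D(X)$ with $D(Y,\alpha)$. By Corollary \ref{normal} we may assume that our locally finite stability condition is
\[
\sigma=(\A,Z_a),\qquad\text{where }\A=\A_\beta\text{ and }Z_b=Z_{\beta,b}\text{ for }b\in\bR .
\]
We denote its slicing by $\PP$. We compare $\sigma$ with the members $\sigma_b=(\A,Z_b)$ of $\Stabd(X)$ given by Theorem \ref{tilt} (1). The $Z_b$-phase on $\A$ is an increasing function of the slope
\[
\nu_b=\frac{R-br}{J},
\]
which is $+\infty$ if $J=0$. Note that a non-zero subobject of a $\sigma_b$-semistable object with $J>0$ also has $J>0$.

\begin{lem}\label{nonneg}
We have $a\ge0$.
\end{lem}

\begin{proof}
Suppose that $a<0$, and fix $b\gg0$. By Theorem \ref{known} (3) there is a $\sigma_b$-semistable $E\in\A$ with $r(E)=0$, $J(E)>0$ and $R(E)>0$. Its largest HN slope $\nu_a^+(E)$ for $\sigma$ is finite. Choose
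\[
M>\max\bigl\{|\nu_b(E)|,\ |\nu_a^+(E)|,\ (b-a)J(E)/R(E)\bigr\}.
\]
The real vector with $(r,J,R)=(1,0,a/2)$ has positive square and satisfies $R-ar>0>R-br$. Approximating its ray by rational rays with $J>0$, we find $v\in\N$ with
\[
v^2>0,\qquad J(v)>0,\qquad\nu_a(v)>M,\qquad\nu_b(v)<-M .
\]
Let $F\in\A$ be $\sigma_b$-semistable with $v(F)=v$, and let $G\subset F$ be its first HN factor for $\sigma$. Then $\nu_a(G)>M$, so $\Hom(G,E)=0$. Also $\Hom(E,G)\subset\Hom(E,F)=0$ by $\sigma_b$-semistability. Hence $\chi(G,E)\le0$. On the other hand $\nu_b(G)<-M$, so
\[
\frac{r(G)}{J(G)}=\frac{\nu_a(G)-\nu_b(G)}{b-a}>\frac{J(E)}{R(E)} .
\]
By (\ref{form}) this means $\chi(G,E)>0$, a contradiction.
\end{proof}

\begin{lem}\label{boundary}
If $a>0$, then $\sigma\in\Stabd(X)$. If $a=0$, then $\beta$ is irrational.
\end{lem}

\begin{proof}
Let $0\ne v\in\N$ satisfy $v^2\ge-2$. By Theorem \ref{known} (3) for $\sigma_b$ with $b\gg0$, one of $\pm v$ is the class of an object of $\A$. So $Z_a(v)\ne0$. If $a>0$, this shows that $\sigma$ is good, and Theorem \ref{tilt} (2) applies. If $a=0$, the kernel of $Z_0$ is spanned by the isotropic vector $\exp(\beta H)$, which therefore cannot be rational.
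\end{proof}

In the next three lemmas we assume that $a=0$, and we put $Z=Z_0=-R+iJ$ and $k=\exp(\beta H)$. Since $\beta\notin\bQ$, we have $\sigma_b\in\Stabd(X)$ for all $b>0$. We shall use that the pairs $(r(v),J(v))$, $v\in\N$, form a discrete subgroup of $\bR^2$. We shall also use that every $\sigma$-stable object satisfies
\begin{equation}\label{bog}
2rR\le J^2+2 .
\end{equation}

\begin{lem}\label{nosmall}
$(1)$ Let $I$ be an open interval with $\PP(I)$ of finite length, and let $\epsilon=\pm1$. Assume that $\PP(I)$ contains an object with $\epsilon R>0$. Then there is no sequence $F_j\in\PP(I)$ with $Z(F_j)\to0$ and $\epsilon\, r(F_j)\to+\infty$.

$(2)$ There is no sequence of $\sigma$-stable objects $G_j\in\A$ with $J(G_j)\to0$, $|r(G_j)|\to\infty$ and $r(G_j)R(G_j)>0$.
\end{lem}

\begin{proof}
(1) By Remark \ref{length} (1), some simple object $E$ of $\PP(I)$ has $\epsilon R(E)>0$. By (\ref{form}),
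\[
\chi(F_j,E)=r(F_j)R(E)+o(1)\longrightarrow+\infty .
\]
But Lemma \ref{small} and (\ref{euler}) give $\chi(F_j,E)\le0$ for large $j$.

(2) By (\ref{bog}) we have $R(G_j)\to0$, so $Z(G_j)\to0$. Passing to a subsequence, we may assume that $r(G_j)$ has constant sign $\epsilon$ and that the phases converge. By local finiteness, almost all $G_j$ lie in one $\PP(I)$ of finite length. Since $\epsilon R(G_j)>0$, this contradicts (1).
\end{proof}

\begin{lem}\label{quadratic}
The vector $k$ is orthogonal to a non-zero $w\in\N$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ so that $\PP(I)$ has finite length, where $I$ is the interval of phases around $1/2$ defined by $|\nu_0|<\varepsilon$. We claim that every $v\in\N$ with
\begin{equation}\label{sector}
v^2\ge0,\qquad J(v)>0,\qquad|\nu_0(v)|<\varepsilon/2
\end{equation}
is the Mukai vector of an object of $\PP(I)$.

For small $b>0$ we have $|\nu_b(v)|<\varepsilon/2$. Let $F_b\in\A$ be $\sigma_b$-semistable with $v(F_b)=v$. If $F_b\notin\PP(I)$, it has either a $\sigma$-stable subobject $G_b$ with $\nu_0(G_b)\ge\varepsilon$, or a $\sigma$-stable quotient $G_b$ with $\nu_0(G_b)\le-\varepsilon$. In the first case $\nu_b(G_b)<\varepsilon/2$, and in the second case $\nu_b(G_b)>-\varepsilon/2$. As $\nu_0-\nu_b=br/J$, in both cases $G_b$ satisfies
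\[
0<J\le J(v),\qquad rR>0,\qquad|R|\ge\varepsilon J,\qquad|r|/J>\varepsilon/(2b).
\]
Suppose that this happens for a sequence $b\to0$. Then $|r(G_b)|\to\infty$ by discreteness. So $R(G_b)\to0$ by (\ref{bog}), and hence $J(G_b)\to0$. This contradicts Lemma \ref{nosmall} (2), and the claim follows.

Now assume that no $w$ exists. By Kronecker's theorem, every half-line in $\bR k$ has dense image in $\N_\bR/\N$. Since $Z(k)=0$ and $r(k)=1$, every non-empty open subset of $\bC$ contains values $Z(v)$, $v\in\N$, with $r(v)$ arbitrarily large of either sign. Moreover $v^2>0$ whenever $rR<0$. So we find a class satisfying (\ref{sector}) with $R>0$ and $r<0$. We also find a sequence of classes satisfying (\ref{sector}) with $R<0$, $Z\to0$ and $r\to+\infty$. By the claim they are all represented in $\PP(I)$, contrary to Lemma \ref{nosmall} (1).
\end{proof}

Since $k$ is isotropic and irrational, $w^2>0$. Thus $L=w^\perp\cap\N$ is an indefinite lattice of rank $2$. Its isotropic lines $\bR k$ and $\bR k'$ are both irrational.

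\begin{lem}\label{noroot}
The lattice $L$ contains no root.
\end{lem}

\begin{proof}
Suppose that $\delta\in L$ is a root. By Pell's equation, $L$ has an isometry $g$ with $gk=\lambda k$ and $gk'=\lambda^{-1}k'$ for some $\lambda>1$. The roots $\delta_j=g^j\delta$ satisfy $Z(\delta_j)=\lambda^{-j}Z(\delta)$ and $|r(\delta_j)|\to\infty$. By (\ref{form}) they satisfy $rR>0$. As $\beta$ is irrational we have $J(\delta)\ne0$, and we may assume $J(\delta)>0$. Let $F_j\in\A$ be $\sigma_1$-semistable with $v(F_j)=\delta_j$.

If $R(\delta)>0$, then $\nu_0(\delta_j)>0>\nu_1(\delta_j)$ for large $j$. A $\sigma$-stable subobject $G_j\subset F_j$ of maximal slope satisfies the same inequalities, so $r(G_j)>R(G_j)>0$. If $R(\delta)<0$, then $\nu_0(\delta_j)<0<\nu_1(\delta_j)$ for large $j$, and a $\sigma$-stable quotient $G_j$ of minimal slope has $r(G_j)<R(G_j)<0$. In both cases $0<J(G_j)\le J(\delta_j)\to0$, so $|r(G_j)|\to\infty$ by discreteness. This contradicts Lemma \ref{nosmall} (2).
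\end{proof}

Lemmas \ref{nonneg}, \ref{boundary}, \ref{quadratic} and \ref{noroot} together prove the following.

\begin{thm}\label{necessary}
If $\sigma=(Z,\PP)\in\Stab(X)$ is not in $\Stabd(X)$, then $\Ker Z$ is an admissible line. In particular $\Stabd(X)$ is the set of all good stability conditions.
\end{thm}

The last sentence recovers the result of \cite{BB,Ouc}. It implies that every autoequivalence preserves $\Stabd(X)$.

\section{The connected components of $\Stab(X)$}

Let $\ell$ be an admissible line, $w\in\N$ a non-zero vector orthogonal to it, and $L=w^\perp\cap\N$. Choose $u\in L$ with $u^2>0$, and write $u=k+k'$ with $k\in\ell$ and $k'$ on the other isotropic line of $L\otimes\bR$. Then $e=\la k,k'\ra$ is positive. Changing the sign of $w$ if necessary, we have $u+iw\in P_0^+$. For $v\in\N$ put
\[
\xi=-\la k,v\ra,\qquad\xi'=-\la k',v\ra,\qquad W=\la w,v\ra .
\]
Then
\begin{equation}\label{split}
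v^2=\frac{2\xi\xi'}{e}+\frac{W^2}{w^2}.
\end{equation}
The even lattice $L$ contains neither roots nor non-zero isotropic vectors. Hence
\begin{equation}\label{sign}
v\ne0,\quad v^2\ge-2,\quad W=0\quad\Longrightarrow\quad\xi\xi'>0 .
\end{equation}

\begin{prop}\label{fibre}
Replacing the central charge and keeping the heart gives an $\Aut^0(D(X))$-equivariant bijection
\[
\{\tau\in\Stabd(X)\mid\pi(\tau)=u+iw\}\longrightarrow\{\sigma\in\Stab(X)\mid\pi(\sigma)=k+iw\}.
\]
There is no $\sigma\in\Stab(X)$ with $\pi(\sigma)=k-iw$.
\end{prop}

\begin{proof}
By (\ref{sign}), the forms $\la u,-\ra$ and $\la k,-\ra$ have the same sign on every stable object with $W=0$. So Lemma \ref{change} allows us to replace one by the other.

Starting from $\tau$, we obtain a stability condition $\sigma=(Z,\PP)$ with $Z=-\xi+iW$, for which every object has stable factors. We check that it is locally finite. For $I\subset(0,1)$, apply Remark \ref{length} (2) to $W$. Next take $I=(1-\varepsilon,1+\varepsilon)$, with $\varepsilon$ so small that $\eta=\tan\pi\varepsilon$ satisfies $3e\eta^2<2$. A stable object in $\PP(I)$ has $\xi>0$ and $|W|\le\eta\xi$. If $W=0$, then $\xi'>0$ by (\ref{sign}). If $W\ne0$, then $W^2\ge1$, and (\ref{split}) gives
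\[
2\xi\xi'/e\ge-2-W^2\ge-3W^2\ge-3\eta^2\xi^2 ,
\]
so $\xi'>-\xi$. In both cases the integer $\xi+\xi'=-\la u,v\ra$ is positive. By Remark \ref{length} (2), $\PP(I)$ has finite length.

Conversely, let $\pi(\sigma)=k\pm iw$. Lemma \ref{change} gives a stability condition $\tau$ with the same heart and $\pi(\tau)=u\pm iw$. It is locally finite, because its central charge takes values in $\bZ[i]$, and it is good. So $\tau\in\Stabd(X)$ by Theorem \ref{necessary}, and the sign is $+$. The two constructions are inverse to each other and commute with $\Aut^0(D(X))$.
\end{proof}

\begin{thm}\label{components}
Every connected component of $\Stab(X)$ other than $\Stabd(X)$ is a free orbit of $\GL$. For each admissible line $\ell$, the set of components with $\Ker Z=\ell$ is non-empty, and $\Aut^0(D(X))/\bZ[2]$ acts on it simply transitively.
\end{thm}

\begin{proof}
Let $\Sigma\ne\Stabd(X)$ be a component. By \cite[Corollary 1.3]{Bri}, $\pi$ is a local homeomorphism from $\Sigma$ to a linear subspace $V\subset\N\otimes\bC$. By Theorem \ref{necessary}, the open set $\pi(\Sigma)\subset V$ lies in the union of the subspaces $\ell^\perp\otimes\bC$ with $\ell$ admissible. There are countably many of these, so $V$ lies in one of them. Then for every $\sigma\in\Sigma$ the real and imaginary parts of $\pi(\sigma)$ form a basis of this $\ell^\perp$. The $GL^+(2,\bR)$-orbit of such a vector is free and is open in $\ell^\perp\otimes\bC$. Hence $V=\ell^\perp\otimes\bC$ and every $\GL$-orbit in $\Sigma$ is open, so $\Sigma$ is a single orbit. It is free, because the kernel of $\GL\to GL^+(2,\bR)$ acts by even shifts.

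An orbit with $\Ker Z=\ell$ contains a point with $\pi(\sigma)=k\pm iw$, and this point is unique up to even shifts. The second assertion now follows from Proposition \ref{fibre} and Theorem \ref{known} (1).
\end{proof}

This completes the proof of Theorem \ref{thm1}. We finally translate it into hyperbolic geometry. Let $H$ be the ample generator of $\mathrm{NS}(X)$, with $H^2=2d$. Sending $z$ to the plane spanned by the real and imaginary parts of $\exp(zH)$ identifies the upper half plane $\mathbb H$ with the set of positive definite planes in $\N_\bR$. The planes $\delta^\perp$ orthogonal to roots are called \textit{$(-2)$-points}. The group $\Aut(D(X))$ acts on $\mathbb H$ through a finite-index subgroup $\Gamma$ of $O(\N)/\pm1$, namely the Fricke group $\Gamma_0^+(d)$; see \cite{BB}. By an oriented closed geodesic on $\Gamma\backslash\mathbb H$ we mean a $\Gamma$-orbit of oriented axes of hyperbolic elements of $\Gamma$.

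\begin{cor}\label{geodesic}
$(1)$ Every connected component of $\Stab(X)$ is contractible.

$(2)$ The $\Aut(D(X))$-orbits of components other than $\Stabd(X)$ are in bijection with the oriented closed geodesics on $\Gamma\backslash\mathbb H$ which contain no $(-2)$-point.
\end{cor}

\begin{proof}
(1) The group $\GL$ is contractible, and so is $\Stabd(X)$ by \cite[Theorem 1.3]{BB}.

(2) By Theorem \ref{thm1}, the orbits of components correspond to the $\Gamma$-orbits of admissible lines. For $w\in\N$ with $w^2>0$, the planes containing $w$ form a geodesic whose end points are the isotropic lines of $w^\perp$. A hyperbolic element of $\Gamma$ fixes a rational line $\bR w$ of this kind, and the two end points of its axis are irrational. Conversely, if the end points are irrational, then $w^\perp\cap\N$ has an isometry of infinite order, and a power of it gives a hyperbolic element of $\Gamma$ with this axis. The geodesic contains the point $\delta^\perp$ exactly when $\la w,\delta\ra=0$. So the admissible lines are the forward end points of the oriented axes containing no $(-2)$-point, and each determines its axis.
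\end{proof}

\begin{ex}
Let $\beta$ be a real irrational root of $A\beta^2+B\beta+C=0$ with $A,B,C\in\bZ$. Then $\exp(\beta H)$ is orthogonal to $w=(2A,-BH,2dC)$. So $\bR\exp(\beta H)$ is admissible if and only if the system
\[
rs-dn^2=1,\qquad As+dBn+dCr=0
\]
has no integral solution. Every admissible line arises in this way.

For $d=1$ and $\beta=\sqrt D$, with $D$ a positive integer which is not a square, the system becomes the negative Pell equation $n^2-Dr^2=-1$. Thus a K3 surface of degree $2$ and Picard number $1$ has a locally finite numerical stability condition whose central charge vanishes on $\exp(\sqrt D\,H)$ if and only if this equation has no solution.
\end{ex}

\end{document}
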